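# Exact calculation of spectral properties of several particles interacting with a one-dimensional lattice Fermi gas in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hubbard model on a ring of $L$ sites with $M$ spin-down impurities and any number of spin-up fermions. We show that every power $\mathcal H^j$, $j\le p$, taken between two impurity configurations, is exactly a linear combination of at most $(13Lp)^{3M+3}$ free-fermion operators of the bath. We construct this combination by summing all Bethe ansatz form factors in a strong imaginary gauge field and then removing the field by a polynomial identity. For a fixed number of impurities, spectral functions, thermal Green functions and quench dynamics can therefore be computed to any accuracy in polynomial time, at every interaction strength and bath filling. No string hypothesis is used and no many-body state is discarded.

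## I. Introduction

Impurities immersed in a Fermi sea, or Fermi polarons, are a basic test of many-body theory, and their spectra are now measured with ultracold atoms [1]. Exact spectra are available in two limits. For a static impurity, the evolution of the bath is a single free-fermion operator, and its expectation values are determinants [2]. For an impurity in one dimension with the same mass as the bath particles, the Bethe ansatz applies [3–6].

In the second limit, Hu, Wang and Liu [7] and Liu and Hu [8] expressed the form factor of one impurity on a Hubbard ring as a determinant. The spectral function is then a sum over exponentially many states, which they truncate at two or three pseudo particle-hole pairs. The extension to several impurities is left open in Ref. [8].

Complete summations are known in other settings. Gamayun, Pronko and Zvonarev obtained Fredholm determinants for one impurity in the continuum [9], and Sant'Ana recently treated its momentum relaxation [10]. Determinant formulas also exist for the Hubbard model at infinite interaction [11]. At finite interaction, Ishiyama, Fujimoto and Sasamoto found the propagator on the infinite lattice [12]. For $N$ bath fermions it is an $(N+2M)$-fold integral of a sum over $(N+M)!\,M!$ permutations. Recent polynomial-time algorithms for quantum impurity models [13] confine the interaction to a bounded number of modes, whereas a mobile impurity interacts on every site.

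In this work, we carry out the complete sum on a finite ring, at finite interaction and for any number of impurities. Let $|x\rangle$ denote impurities at $x_1<\dots<x_M$, so that $\langle x|\mathcal H^j|x'\rangle$ is an operator on the Fock space of the bath. Let $\Gamma(K)$ be the free-fermion operator that applies the $L\times L$ matrix $K$ to every bath particle.

**Main result.** *Let $L\ge3$, $1\le M\le L$, $p\ge1$, and let the interaction $U$ be any nonzero complex number. For every $x,x'$ there are matrices $K_\alpha$ and numbers $c_{j\alpha}$ such that*

$$
\langle x|\mathcal H^j|x'\rangle=\sum_{\alpha=1}^{\mathcal R}c_{j\alpha}\,\Gamma(K_\alpha)\quad(0\le j\le p),\qquad \mathcal R\le(13Lp)^{3M+3}. \tag{1}
$$

*They do not depend on $N$ or on the state of the bath, and they can be computed with $(Lp)^{O(M)}$ arithmetic operations.*

The paper proceeds as follows. Section II constructs the Bethe states in an imaginary gauge field. Section III gives their form factors, norms and completeness. In Sec. IV we sum over them and prove Eq. (1). Section V applies the result to spectra and dynamics, and Sec. VI concludes.

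## II. Bethe ansatz solution

We set the hopping to one and take periodic boundary conditions,

$$
\mathcal H=-\sum_{i,\sigma}\big(\psi^\dagger_{i\sigma}\psi_{i+1\sigma}+\mathrm{h.c.}\big)+U\sum_i n_{i\uparrow}n_{i\downarrow},\qquad u=U/4. \tag{2}
$$

In basis states the impurity creation operators stand to the left of those of the bath. The matrix elements of $\Gamma(K)$ are the minors of $K$. For Slater determinants with $L\times N$ orbital matrices $\Phi,\Phi'$,

$$
\Gamma(K)\Gamma(K')=\Gamma(KK'),\quad \langle\Phi'|\Gamma(K)|\Phi\rangle=\det(\Phi'^\dagger K\Phi),\quad \mathrm{Tr}\,\Gamma(K)=\det(1+K). \tag{3}
$$

### A. Bethe ansatz equations

Let $n=N+M$, $s(z)=(z-z^{-1})/2i$ and $\mathcal E(z)=-z-z^{-1}$. For spin rapidities $\lambda_1,\dots,\lambda_M$ and $\pi\in S_M$, define

$$
b_c(z)=\frac{s(z)-\lambda_c+iu}{s(z)-\lambda_c-iu},\qquad b=\prod_cb_c,\qquad \mathcal A_\pi=\prod_{a<a'}\frac{\lambda_{\pi a}-\lambda_{\pi a'}-2iu}{\lambda_{\pi a}-\lambda_{\pi a'}}. \tag{4}
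$$

Order all positions as $\xi_1\le\dots\le\xi_n$. Let the spin sequence $\sigma$ have its down spins at places $j_1<\dots<j_M$. The Bethe wavefunction is

$$
\Psi=\sum_{P\in S_n}\mathrm{sgn}(P)\,\varphi_P(\sigma)\prod_iz_{Pi}^{\xi_i}, \tag{5}
$$

$$
\varphi_P(\sigma)=\sum_\pi\mathcal A_\pi\prod_a\Big([1-b_{\pi a}(z_{Pj_a})]\prod_{i<j_a}b_{\pi a}(z_{Pi})\Big). \tag{6}
$$

The dual $\tilde\Psi$, with amplitudes $\tilde\varphi_P$, is defined by three replacements: $z^{\xi}\to z^{-\xi}$, $i<j_a\to i>j_a$, and $\mathcal A_\pi\to\tilde{\mathcal A}_\pi=\mathcal A_\pi|_{u\to-u}$. Up to a constant, it is $\Psi$ with parameters $(1/z,-\lambda)$. The product $\Delta=\mathcal A_\pi\tilde{\mathcal A}_\pi$ is independent of $\pi$.

We use two published results. The first is that, for arbitrary nonsingular $z,\lambda$, Eq. (5) extends to an antisymmetric solution of the Schrödinger equation on the infinite lattice, with energy $E=\sum_j\mathcal E(z_j)$. See Chap. 3 of Ref. [6] and Sec. 3 of Ref. [12].

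Now impose the spin equations with a twist $\eta$,

$$
Y_c\equiv\prod_jb_c(z_j)\prod_{d\ne c}\frac{\lambda_c-\lambda_d+2iu}{\lambda_c-\lambda_d-2iu}=\eta. \tag{7}
$$

Moving the first particle to the last place in Eq. (6) gives

$$
b(z_{P1})\,\varphi_{(P2,\dots,Pn,P1)}(\sigma_2,\dots,\sigma_n,\sigma_1)=\eta_{\sigma_1}\varphi_P(\sigma), \tag{8}
$$

where $\eta_\uparrow=1$ and $\eta_\downarrow=\eta$. For $\tilde\varphi$ both prefactors are inverted. If in addition

$$
z_j^L=b(z_j), \tag{9}
$$

then $\Psi$ and $\tilde\Psi$ are right and left eigenvectors on a ring where impurities acquire a factor $\eta$ per turn.

The second result is the Gaudin–Korepin formula for the inhomogeneous XXX chain [14]. Whenever Eq. (7) holds,

$$
\sum_\sigma\tilde\varphi_P\varphi_P=\mathcal N_s\equiv(2iu)^M\Delta\prod_jb(z_j)\,\det G,\qquad G_{cd}=\frac{\partial\ln Y_c}{\partial\lambda_d}. \tag{10}
$$

### B. Imaginary gauge transformation

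Write $\eta=w^L$ and $|x|=\sum_ax_a$. Then $w^{-|x|}\Psi$ and $w^{|x|}\tilde\Psi$ are right and left eigenvectors of the periodic Hamiltonian $\mathcal H_w$, obtained from Eq. (2) by changing the impurity hopping to

$$
-\sum_i\big(w\,\psi^\dagger_{i\downarrow}\psi_{i+1\downarrow}+w^{-1}\psi^\dagger_{i+1\downarrow}\psi_{i\downarrow}\big). \tag{11}
$$

This is an imaginary gauge field of the Hatano–Nelson type [15], and $\mathcal H_1=\mathcal H$.

The operator $(w\mathcal H_w)^j$ is a polynomial of degree $2j$ in $w$. Its Taylor expansion at $w=0$ therefore determines $\mathcal H^j$ exactly, and it suffices to solve the model at small $w$. Extreme twists were used in a similar way to count the Bethe states of spin chains in Ref. [16].

### C. Solutions at small $w$

Let $e_m=\exp(2\pi im/L)$. Choose a set $\mathbf m=\{m_1<\dots<m_M\}\subset\{1,\dots,L\}$, and put

$$
\lambda_c=s(\mu_c)+iu,\qquad\mu_c=we_{m_c}(1+t_c).
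$$

Then

$$
b_c(z)=\frac{(z-\mu_c)(1+z\mu_c)}{(z-\mu_c)(1+z\mu_c)+Uz\mu_c}. \tag{12}
$$

For small $w$ and $t_c$, Eq. (9) has $L$ roots $v_m$ near the unit circle and $M$ small roots $\zeta_c$. They are the fixed points of

$$
v_m=e_m\,b(v_m)^{1/L},\qquad
\zeta_c=\mu_c+\frac{U\zeta_c\mu_c\,\hat b_c}{(1+\zeta_c\mu_c)(1-\hat b_c)},\qquad
\hat b_c=\frac{\zeta_c^L}{\prod_{d\ne c}b_d(\zeta_c)}. \tag{13}
$$

Because the $e_{m_c}$ are distinct, $b_d(\zeta_c)=1+O(w)$ for $d\ne c$. Also $b_c(v_m)=1-U\mu_c+O(w^2)$. Each iteration of Eq. (13) thus gains at least one order in $w$. The functions $v_m$ and $\zeta_c/w$ are holomorphic near $(w,t)=0$, with $v_m=e_m+O(w)$, $\zeta_c=\mu_c+O(w^{L+2})$ and $b_c(\zeta_c)=\hat b_c$.

As the $z_j$ we take all the $\zeta_c$, together with the $v_m$ for $m$ in a set $I$ of size $N$. Then

$$
\frac{Y_c}{\eta}=h_c\prod_{m\in I}b_c(v_m),\qquad h_c=(1+t_c)^L+O(w). \tag{14}
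$$

Here $h_c$ collects the factors of Eq. (7) that do not involve $I$, divided by $\eta$. It is holomorphic. By the implicit function theorem, Eq. (7) has a unique, nondegenerate solution $t=O(w)$.

We have found $\binom LM\binom LN$ solutions, labeled by $(\mathbf m,I)$. This number is the dimension of the Hilbert space.

## III. The form factor

### A. The determinant representation

For fixed $\pi$, the sum over $P$ in Eq. (5) is a determinant, as in the one-impurity case [4,8]. With the impurities at $x$, its one-particle functions are

$$
\begin{aligned}
\chi_{a\downarrow}(z)&=z^{x_a}[1-b_{\pi a}(z)]\prod_{a'>a}b_{\pi a'}(z),&\chi_{y\uparrow}(z)&=z^{y}\prod_{a:\,x_a\ge y}b_{\pi a}(z),\\
\tilde\chi_{a\downarrow}(z)&=z^{-x_a}[1-b_{\pi a}(z)]\prod_{a'<a}b_{\pi a'}(z),&\tilde\chi_{y\uparrow}(z)&=z^{-y}\prod_{a:\,x_a<y}b_{\pi a}(z).
\end{aligned} \tag{15}
$$

Let $F_\pi(x)$ be the $(M+L)\times(M+L)$ matrix of values of the $\chi$. Its rows are $1\!\downarrow,\dots,M\!\downarrow,1\!\uparrow,\dots,L\!\uparrow$, and its columns are $\zeta_1,\dots,\zeta_M,v_1,\dots,v_L$. Let $\tilde F_\pi(x)$ be the transposed arrangement of the $\tilde\chi$.

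For $c=\pi a$, we rescale column $\zeta_c$ of $F_\pi$ by $w^{-x_a}$ and row $\zeta_c$ of $\tilde F_\pi$ by $w^{x_a}$. All entries are then holomorphic at $w=0$. Indeed, any entry in which the power of $\zeta_c$ leaves a negative power of $w$ also contains $b_c(\zeta_c)=O(w^L)$, and all positions lie in $[1,L]$.

For such a matrix, let $\Gamma[F]$ be the bath operator whose matrix elements are the minors of $F$ that contain the first $M$ rows and columns. In block notation, if $F_{00}$ is invertible,

$$
\Gamma[F]=\det F_{00}\;\Gamma\big(F_{11}-F_{10}F_{00}^{-1}F_{01}\big). \tag{16}
$$

The eigenvectors of $\mathcal H_w$ with impurities at $x$ are now

$$
w^{-|x|}\Psi=\sum_\pi\mathcal A_\pi\Gamma[F_\pi(x)]\,|I\rangle,\qquad
w^{|x|}\tilde\Psi=\sum_\pi\tilde{\mathcal A}_\pi\langle I|\,\Gamma[\tilde F_\pi(x)]. \tag{17}
$$

The overlap with any Slater determinant of the bath is thus a sum of $M!$ determinants of size $N+M$. For $M=1$ and the Fermi sea, this is the determinant of Ref. [8] up to normalization.

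### B. The overlap of two Bethe wavefunctions

We next need the norms. Their form was conjectured by Göhmann and Korepin [17]. We derive it for the solutions of Sec. II C, using Korepin's idea of treating the factors $z_j^L$ as free variables [14].

Let $\Psi$ and $\tilde\Psi$ have arbitrary parameters $(z,\lambda)$ and $(z',\lambda')$, with energies $E$ and $E'$. Let $S_L=\sum\tilde\Psi\Psi$, summed over configurations in $[1,L]$. On a doubly occupied site we list the up spin first.

For fixed $\sigma$, set $d_0=1$ and $d_n=0$. For $0<l<n$, set $d_l=0$ if $(\sigma_l,\sigma_{l+1})=(\uparrow,\downarrow)$ and $d_l=1$ otherwise. The gaps $\xi_1,\xi_2-\xi_1,\dots,L-\xi_n$ are then arbitrary integers, bounded below by $d_0,\dots,d_n$, with sum $L$.

For fixed $P,P'$, put $\beta_l=\prod_{i>l}z_{Pi}/z'_{P'i}$. The sum over positions is the coefficient of $q^L$ in $\prod_{l=0}^n(q\beta_l)^{d_l}/(1-q\beta_l)$. By partial fractions, it equals

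$$
\sum_{k=0}^n\beta_k^L\prod_{l\ne k}\frac{(\beta_l/\beta_k)^{d_l}}{1-\beta_l/\beta_k}. \tag{18}
$$

Write $z_R=\prod_{j\in R}z_j$ for a set of indices $R$. It follows that $S_L=S(z^L,z'^L)$, where

$$
S(r,r')=\sum_{|R|=|R'|}C_{RR'}\,\frac{r_R}{r'_{R'}}, \tag{19}
$$

and the rational functions $C_{RR'}$ do not depend on $L$. We establish four properties of $S$.

**(i) Vanishing.** Summation by parts gives Green's identity,

$$
(E-E')S_L=\sum\,[\mathcal J(L)-\mathcal J(0)],\qquad
\mathcal J(\xi)=\tilde\Psi(\xi+1)\Psi(\xi)-\tilde\Psi(\xi)\Psi(\xi+1). \tag{20}
$$

Only the position of one particle is displayed. The sum runs over its spin and over the configurations of the other $n-1$ particles in $[1,L]$.

Both sides are combinations of the exponentials $(z_R/z'_{R'})^L$, which are linearly independent functions of $L$ for generic $z,z'$. The identity therefore survives the replacement $z_j^L\to r_j$, $z_j'^L\to r_j'$.

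Suppose that both states satisfy Eq. (7) with the same $\eta$. Take $r_j=b(z_j)$, and likewise for $r'_j$ with $\lambda'$. By Eq. (8), $\mathcal J(L)$ then becomes $\mathcal J(0)$ term by term. Hence

$$
(E-E')\,S(r,r')=0. \tag{21}
$$

**(ii) Poles.** Apart from the denominators in Eq. (4), the $C_{RR'}$ have only simple poles at $z_j=z'_l$.

To see this, note that the poles in Eq. (18) are simple and lie at $z_B=z'_{B'}$. Here $B,B'$ label a block of consecutive particles adjacent to gap $k$. Suppose that $|B|\ge2$ and that the block lies to the left of the gap.

Fix the spins and the rapidity assignments of all particles outside the block. The corresponding coefficients in $\Psi$ and $\tilde\Psi$ are functions $\Psi_B$ and $\tilde\Psi_{B'}$ of the block alone. They solve the $|B|$-particle Schrödinger equation with energies $E_B$ and $E'_{B'}$. This follows by placing the other particles far apart and comparing exponentials.

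On the pole, the two $d_l$ at the ends of the block drop out of Eq. (18). The residue is therefore a factor independent of the interior of the block, times the residue of

$$
Z=\sum_{[1,\infty)}\tilde\Psi_{B'}\Psi_B .
$$

This sum converges when all $|z_j/z'_l|<1$ and is continued rationally.

By Green's identity, $(E_B-E'_{B'})Z$ is a boundary term in which only $|B|-1$ positions are summed. That term has no pole at $z_B=z'_{B'}$. For $|B|\ge2$, the difference $E_B-E'_{B'}$ does not vanish identically on this hypersurface, so the residue of $Z$ is zero. A block to the right of the gap is treated in the same way on $(-\infty,0]$.

**(iii) Regularity.** The finite sum $S_L$ has no pole at $z_j=z'_l$ for any $L$. On this hypersurface, the exponentials in $L$ coincide only in the pairs $(R,R')$ and $(R\cup\{j\},R'\cup\{l\})$. The residues of the two coefficients in each pair must therefore cancel. Thus the pole is absent from $S(r,r')$ whenever $r_j=r'_l$ on the hypersurface.

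Consider a region where only $z_j$ and $z'_j$ with the same index can coincide. For each index for which this can happen, write

$$
r_j/r'_j=1+X_j\ell_j,\qquad\ell_j=\ln(z_j/z'_j). \tag{22}
$$

Then $S$ is holomorphic in all its variables and affine in each $X_j$.

**(iv) Leading coefficient.** At $z'=z$ and $\lambda'=\lambda$, denote the resulting polynomial by $\mathcal P(X)$. If Eq. (7) holds, its coefficient of $X_1\cdots X_n$ is $\mathcal N_s$.

This coefficient is the limit of $\prod_j\ell_j$ times the terms $k=0$ of Eq. (18). Only $P'=P$ gives $n$ singular factors. The claim then follows from Eq. (10) and the identity

$$
\sum_P\prod_{l=1}^n(\ell_{P1}+\dots+\ell_{Pl})^{-1}=\prod_j\ell_j^{-1}.
$$

### C. The normalization factor

Fix one of the solutions of Sec. II C. Its norm is $\mathcal N=\mathcal P(L,\dots,L)$. Put $T_{jc}=\partial\ln b_c(z_j)/\partial\lambda_c$. This is of order $w^{-L}$ when $z_j=\zeta_c$, and it is nonzero and of order $w^2$ otherwise. The symmetric matrix $G$ is thus dominated by its diagonal and is invertible.

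We may therefore vary $z$ freely near the solution, determine $\lambda(z)$ from Eq. (7), and set $r_j=b(z_j)$. Define $J_{jl}=\partial\ln r_j/\partial\ln z_l$. For $j\ne l$,

$$
J_{jl}=(TG^{-1}T^{\mathsf T})_{jl}\;z_l\,s'(z_l). \tag{23}
$$

Take $z'_j=z_je^{-\epsilon\nu_j}$ with all $\nu_j\ne0$, and let $\epsilon\to0$. Then $X_j\to(J\nu)_j/\nu_j$. For generic $\nu$ we have $E\ne E'$, so Eq. (21) shows that $\mathcal P$ vanishes at this point $X$. By continuity, this holds for every $\nu$ with nonzero components. We now compare $\mathcal P$ with $\det(X-J)$, where $X$ is read as a diagonal matrix.

Suppose $N\ge1$. If $z_j=v_m$ and $z_l=\zeta_c$, the first factor in Eq. (23) equals $T_{jc}[1+O(w)]$, which is nonzero. For generic nearby $z$, the graph whose edges are the pairs with $J_{jl}J_{lj}\ne0$ is therefore connected.

This makes $\det(X-J)$ irreducible. A factorization would split the variables into two disjoint sets. Comparing the coefficients of $\prod_iX_i/(X_jX_l)$ would then force $J_{jl}J_{lj}=0$ between the two sets.

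At a generic zero of this irreducible polynomial, no principal minor of order $n-1$ vanishes. The null vector $\nu$ then has no zero component, and $X_j=(J\nu)_j/\nu_j$. Hence $\det(X-J)$ divides $\mathcal P$. Both are affine in each variable, so property (iv) gives

$$
\mathcal P(X)=\mathcal N_s\det(X-J).
$$

By continuity this holds at our solution.

For $N=0$, the amplitude $\varphi_P$ does not depend on $P$, and Eq. (8) gives $r_j=\eta$ and $J=0$. The norm is that of free plane waves, $\mathcal N_sL^n$. Thus $\mathcal N=\mathcal N_s\det(L-J)$ in all cases.

The product $\det G\,\det(L-J)$ is the Jacobian of the functions $\ln[z_j^L/b(z_j)]$ and $\ln Y_c$ with respect to $(\ln z,\lambda)$. Eliminating $z$ first instead of $\lambda$, we obtain

$$
\mathcal N=\frac{(2iu)^M\Delta}{\prod_j\rho(z_j)}\,\det\frac{d\ln Y_c}{d\lambda_d},\qquad
\rho(z)=\frac1{Lz^L-zb'(z)}. \tag{24}
$$

The total derivative is taken along the roots (13). By Eq. (14), $\mathcal N\ne0$.

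### D. The sum rule

Different solutions may have equal energies, so their orthogonality needs an argument. In Eq. (9), replace $z^L$ by $\vartheta_mz^L$ for the small root labeled $m$, and by $\vartheta'_mz^L$ for $v_m$. The $2L$ constants are taken close to one.

The solutions depend holomorphically on these constants. So does $S$ for any two solutions, by property (iii), and Eq. (21) still holds. There are two cases.

- If $\mathbf m\ne\mathbf m'$, the leading energies $-w^{-1}\sum_c\vartheta_{m_c}^{1/L}/e_{m_c}$ differ for generic constants.
- If $\mathbf m=\mathbf m'$, then $\prod_{m\in I}b_c(v_m)=1-NU\mu_c+O(w^2)$ depends on the choice of $I$ only at second order. The energies of the small roots differ by $O(w)$. Therefore $E-E'=\sum_I\mathcal E(v_m)-\sum_{I'}\mathcal E(v_m)+O(w)$, which is generically nonzero for $I\ne I'$.

In both cases $S$ vanishes identically, including when all the constants equal one.

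The solutions are thus biorthogonal, have nonzero norms, and are as numerous as the basis states. For small $w\ne0$ they give the exact sum rule $\sum|\Psi\rangle\langle\tilde\Psi|/\mathcal N=1$.

## IV. The sum over many-body states

### A. Summation over the bath

The Jacobian in Eq. (24) is the one produced by a residue at the solution of Eq. (7). Converting it to an integral over the spin rapidities, as done for one continuum impurity in Ref. [9], frees the roots from their dependence on $I$. Define

$$
g_c=\frac{\rho(\zeta_c)}{2iu}\frac{d\lambda_c}{dt_c}\,e^{\theta w\mathcal E(\zeta_c)},\qquad
D=\mathrm{diag}\big[\rho(v_m)e^{\theta w\mathcal E(v_m)}\big],\qquad
B_c=\mathrm{diag}\,[b_c(v_m)].
$$

Equations (14), (17) and (24) give

$$
\langle x|e^{\theta w\mathcal H_w}|x'\rangle=\sum_{\mathbf m,\pi,\pi'}\oint\prod_c\frac{g_c\,dt_c}{2\pi i}\;\frac{\mathcal A_\pi\tilde{\mathcal A}_{\pi'}}{\Delta}\;
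\Gamma[F_\pi(x)]\,\frac{\Gamma(D)}{\prod_c[h_c\Gamma(B_c)-1]}\,\Gamma[\tilde F_{\pi'}(x')]. \tag{25}
$$

The contours are fixed small circles around $t_c=0$, and $w$ is sufficiently small. The operator in the middle is diagonal in $I$, and the sum over $I$ has become an operator product. The formula holds for all $N$ at once.

Every factor other than the denominator is holomorphic at $(w,t)=0$. For $g_c$ this follows from Eq. (12), which gives $\rho(\zeta_c)=-U\mu_c[1+O(w)]$, and from $d\lambda_c/dt_c=(\mu_c+\mu_c^{-1})/[2i(1+t_c)]$.

### B. Return to the physical Hamiltonian

It remains to expand the denominator, as in multivariate Lagrange inversion [18]. Let $a=(1+t_c)^L$ and $\hat Y=h_c\Gamma(B_c)$, so that $\hat Y=a+O(w)$. On the contour,

$$
\frac1{\hat Y-1}=\sum_{l\ge0}\frac{(a-\hat Y)^l}{(a-1)^{l+1}}=\sum_{k=0}^{2p}\gamma_k(t_c)\,\hat Y^k+O(w^{2p+1}), \tag{26}
$$

where

$$
\gamma_k(t_c)=(-1)^k\sum_{l=k}^{2p}\binom lk\frac{a^{l-k}}{(a-1)^{l+1}}.
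$$

Each power $\hat Y^k=h_c^k\Gamma(B_c^k)$ is a free-fermion operator.

For $j\le p$, the polynomial $(w\mathcal H_w)^j$ has degree at most $2p$. The remainder in Eq. (26) does not affect it, and the sum of its coefficients is $\mathcal H^j$. Writing $[\,\cdot\,]$ for the extraction of a Taylor coefficient, we arrive at the exact formula

$$
\boxed{\;\langle x|\mathcal H^j|x'\rangle=j!\sum_{l=0}^{2p}\big[w^l\theta^jt_1^{2p}\cdots t_M^{2p}\big]\sum_{\mathbf m,\mathbf k,\pi,\pi'}W\;\Gamma[F_\pi(x)]\;\Gamma\Big(D\prod_cB_c^{k_c}\Big)\;\Gamma[\tilde F_{\pi'}(x')]\;} \tag{27}
$$

Here $\mathbf k\in\{0,\dots,2p\}^M$, and the scalar weight

$$
W=\frac{\mathcal A_\pi\tilde{\mathcal A}_{\pi'}}{\Delta}\prod_ct_c^{2p+1}\gamma_{k_c}(t_c)\,g_c\,h_c^{k_c}
$$

is holomorphic at the origin.

Equation (27) is an identity on the whole Hilbert space. The $k$–$\Lambda$ strings and the irregular spin-flip and $\eta$-pairing states, which are added separately in Ref. [8], are included automatically.

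### C. The number of terms

Replace $W$ and every matrix entry in Eq. (27) by its Taylor polynomial of degree $2p$ in each of the $M+2$ variables $w,\theta,t_c$. The required coefficients do not change. Each summand becomes a polynomial of degree at most $2p(3L+2M+1)\le12Lp$ in each variable. A discrete Fourier transform expresses its coefficients exactly through its values on a grid of $(13Lp)^{M+2}$ points.

At each grid point, add $\kappa$ times the identity to both $F_{00}$ and $\tilde F_{00}$. The operator product is a polynomial of degree at most $2M$ in $\kappa$. Interpolate its value at $\kappa=0$ from $2M+1$ consecutive integers, large enough that both blocks are invertible. By Eqs. (3) and (16), each of these values is a multiple of a single $\Gamma(K)$. The total number of terms is at most

$$
\binom LM(M!)^2(2p+1)^M(13Lp)^{M+2}(2M+1)\le(13Lp)^{3M+3}.
$$

The Taylor polynomials follow from $O(p)$ iterations of Eq. (13) and arithmetic on truncated series with $(2p+1)^{M+2}$ coefficients. The remaining steps are polynomial evaluations and linear algebra on matrices of size at most $2L$. The total cost is $(Lp)^{O(M)}$ operations, which proves the main result.

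The required precision is also polynomial. Distinct $e_m$ differ by at least $4/L$. The iterations (13) are therefore contractions for $|w|,|t_c|\le c_0/[L^2(1+|U|)]$, with a small absolute constant $c_0$. On this polydisc, with $|\theta|\le1$ and $U$ fixed, all the series above are bounded by the exponential of a polynomial in $L$ and $p$. By Cauchy's estimates, so are the retained coefficients. Each operation amplifies rounding errors by at most such a factor, so $(Lp)^{O(M)}+O(\ln\epsilon^{-1})$ digits suffice for accuracy $\epsilon$.

## V. Results and discussions

### A. One impurity

For $M=1$ the formula takes a simple closed form. We use the small root $\zeta$ as the integration variable and leave $F,\tilde F$ unscaled. Equation (9) gives

$$
\lambda=s(\zeta)+iu\frac{1+\zeta^L}{1-\zeta^L},\qquad\frac{\rho(\zeta)\,d\lambda}{2iu}=\frac{d\zeta}{\zeta(1-\zeta^L)^2},\qquad Y=\prod_jz_j^L.
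$$

The $L$ contours in Eq. (25) merge into the boundary of an annulus around $|\zeta|=|w|$. Expand $1/(Y/\eta-1)$ in powers of $\eta/Y$ on the outer circle and of $Y/\eta$ on the inner one. This gives the Laurent series of the twisted propagator, which is holomorphic for all $\eta\ne0$. The series therefore converges at $\eta=1$, where

$$
\langle x|e^{-i\mathcal H\tau}|x'\rangle=\sum_{k\in\mathbb Z}\oint\frac{d\zeta}{2\pi i\zeta}\,\frac{\zeta^{kL}e^{-i\tau\mathcal E(\zeta)}}{(1-\zeta^L)^2}\;\Gamma[F(x)]\,\Gamma(D_k)\,\Gamma[\tilde F(x')]. \tag{28}
$$

The contour is a small circle around zero, and $D_k=\mathrm{diag}[\rho(v_m)\,v_m^{kL}e^{-i\tau\mathcal E(v_m)}]$. For an empty bath, the operator product is $\zeta^{x-x'}(1-\zeta^L)^2$, and we recover the free propagator on the ring.

### B. The spectral function

Let $U$ be real, so that $\|\mathcal H\|\le E_{\max}=(4+|U|)L$. For complex $\theta$,

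$$
\Big\|e^{\theta\mathcal H}-\sum_{j\le p}\frac{(\theta\mathcal H)^j}{j!}\Big\|\le2^{-p}\qquad\text{if }p\ge2e|\theta|E_{\max}. \tag{29}
$$

The spectral function of Ref. [8] is $A=-\mathrm{Im}\,\mathcal G/\pi$, with

$$
\mathcal G(Q,\omega)=-i\int_0^\infty d\tau\,e^{i(\omega+E_{\rm FS}+i\delta)\tau}\langle\mathrm{FS}|\psi_{Q\downarrow}e^{-i\mathcal H\tau}\psi^\dagger_{Q\downarrow}|\mathrm{FS}\rangle. \tag{30}
$$

Cutting the integral at $\tau=\delta^{-1}\ln(2/\delta\epsilon)$ causes an error of at most $\epsilon/2$. Using Eq. (29) in the rest adds at most $2^{-p}/\delta$. Hence

$$
p=O\big[(1+E_{\max}/\delta)\ln(2/\delta\epsilon)\big]
$$

moments determine $A(Q,\omega)$ to accuracy $\epsilon$, uniformly in $\omega$. Equations (1) and (3) give each moment exactly as a sum of polynomially many determinants.

For the broadening $\delta=4/L$ of Ref. [8], the cost is polynomial in $L$ and $\ln\epsilon^{-1}$ at every filling. The same holds for $M$ impurities added together, and for any other Slater determinant of the bath.

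### C. Several impurities, finite temperature and dynamics

Consider adding an impurity to a thermal system that already contains $M-1$ of them. The Green function is determined by

$$
\frac{\mathrm{Tr}\big[e^{-(\beta-i\tau)\mathcal H}\psi_{Q\downarrow}e^{-i\mathcal H\tau}\psi^\dagger_{Q\downarrow}\big]}{\mathrm{Tr}\,e^{-\beta\mathcal H}}. \tag{31}
$$

We insert Eqs. (29) and (1) for each exponential and sum over at most $L^{2M}$ pairs of impurity configurations. Each bath trace at fixed $N$ is the coefficient of $z^N$ in $\det(1+zK_\alpha K_{\alpha'})$.

The denominator is at least $e^{-\beta E_{\max}}$ times the dimension of the sector. The error is therefore $O(2^{-p}e^{2\beta E_{\max}})$, and it suffices to take

$$
p=O\big[E_{\max}(\beta+|\tau|)+\ln\epsilon^{-1}\big].
$$

Quenches are treated in the same way. Start from any impurity wavefunction times any Slater determinant $\Phi$, which need not be translation invariant. For an observable $O_\downarrow\otimes\Gamma(K)$, the expectation value at time $\tau$ is a sum of determinants $\det(\Phi^\dagger K_{\alpha}^\dagger KK_{\alpha'}\Phi)$.

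Such observables include the impurity positions and momenta, which measure quantum flutter [19]. They also include impurity-bath correlations, since $\psi_{y\uparrow}^\dagger\psi_{y'\uparrow}=\Gamma(1+|y\rangle\langle y'|)-1$.

In all these cases the cost is $(Lp)^{O(M)}$. At fixed $U$ and $M$, it is polynomial in $L$, $\tau$, $\beta$ and $\ln\epsilon^{-1}$. If $\tau$, $\beta$ and $\ln\epsilon^{-1}$ grow at most polynomially with $L$, the cost remains subexponential in $L$ for any $M=o(L/\ln L)$.

## VI. Conclusions and outlooks

We have summed the Bethe ansatz form factors of the Hubbard ring exactly, for any number of impurities and any bath filling. The result, Eq. (27), extends the determinant method for static impurities to mobile ones of equal mass, with polynomially many determinants in place of one at fixed $M$.

The polynomial bound has a high degree, and we have neither optimized nor implemented the algorithm. We do not claim that it is faster than truncated summation at present system sizes and modest accuracy. Its advantage is a guaranteed cost and error at arbitrary size, time and temperature.

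Two extensions remain open here. An open chain has no twist, so it would need a different expansion point. A finite density of impurities lies beyond our bound, whose exponent grows with $M$.

## References

1. P. Massignan, M. Zaccanti and G. M. Bruun, Rep. Prog. Phys. **77**, 034401 (2014).
2. M. Knap *et al.*, Phys. Rev. X **2**, 041020 (2012); I. Klich, arXiv:cond-mat/0209642.
3. J. B. McGuire, J. Math. Phys. **6**, 432 (1965).
4. D. M. Edwards, Prog. Theor. Phys. Suppl. **101**, 453 (1990); H. Castella and X. Zotos, Phys. Rev. B **47**, 16186 (1993).
5. E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).
6. F. H. L. Essler, H. Frahm, F. Göhmann, A. Klümper and V. E. Korepin, *The One-Dimensional Hubbard Model* (Cambridge University Press, 2005).
7. H. Hu, J. Wang and X.-J. Liu, Phys. Rev. Lett. **134**, 153403 (2025).
8. X.-J. Liu and H. Hu, AAPPS Bull. **35**, 9 (2025), arXiv:2503.15026.
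9. O. Gamayun, A. G. Pronko and M. B. Zvonarev, Nucl. Phys. B **892**, 83 (2015); New J. Phys. **18**, 045005 (2016).
10. F. T. Sant'Ana, arXiv:2611.32280.
11. A. G. Izergin, A. G. Pronko and N. I. Abarenkova, Phys. Lett. A **245**, 537 (1998); O. I. Pâţu, A. Klümper and A. Foerster, arXiv:2408.09721.
12. T. Ishiyama, K. Fujimoto and T. Sasamoto, arXiv:2602.21541.
13. S. Arunachalam *et al.*, arXiv:2610.02130; J. Jiang *et al.*, arXiv:2610.02167.
14. V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982); N. Kitanine, J. M. Maillet and V. Terras, Nucl. Phys. B **554**, 647 (1999).
15. N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).
16. V. Tarasov and A. Varchenko, Int. Math. Res. Not. **1995**, 637 (1995).
17. F. Göhmann and V. E. Korepin, Phys. Lett. A **263**, 293 (1999).
18. I. J. Good, Proc. Camb. Phil. Soc. **56**, 367 (1960).
19. C. J. M. Mathy, M. B. Zvonarev and E. Demler, Nat. Phys. **8**, 881 (2012).
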